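\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A determinantal proof of Becker's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Settling a conjecture of Becker, Bell, Chyzak, Coons and Dumas showed that every $k$-regular power series, once divided by a suitable polynomial $z^\gamma Q(z)$ with $1/Q(z)$ $k$-regular, solves a Mahler equation with initial coefficient $1$. We give a short, self-contained proof, valid over any field. The polynomial is the greatest common divisor of a family of minors, and the equation comes from expanding one vanishing determinant. We also recover the explicit values of $\gamma$ and $Q(z)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant 2$ and a field $K$. A {\em Mahler equation} for a Laurent series $F(z)\in K((z))$ is a relation
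\begin{equation}\label{MFE}
a_0(z)F(z)+a_1(z)F(z^k)+\cdots+a_d(z)F(z^{k^d})=0
\end{equation}
in which $d\geqslant 1$, the $a_j(z)$ lie in $K[z]$, and $a_0(z)a_d(z)\neq 0$.

Many solutions come from the regular sequences of Allouche and Shallit \cite{AS}. One says that $F(z)=\sum_{n\geqslant 0}f(n)z^n$ is {\em $k$-regular} if, for some $D\geqslant 1$, some ${\boldsymbol\ell},{\bf c}\in K^{D\times 1}$ and some ${\bf A}_0,\ldots,{\bf A}_{k-1}\in K^{D\times D}$, one has
\begin{equation}\label{rep}
f(n)={\boldsymbol\ell}^T{\bf A}_{i_s}\cdots{\bf A}_{i_0}{\bf c}
\end{equation}
whenever $n\geqslant 0$ has base-$k$ digits $i_s\cdots i_0$.

Becker \cite{B} proved that $k$-regular series satisfy Mahler equations, and that a power series satisfying \eqref{MFE} with $a_0(z)=1$ is $k$-regular. He conjectured that, up to a $k$-regular rational factor, every $k$-regular series satisfies an equation with $a_0(z)=1$. After partial results of Kisielewski \cite{K}, the conjecture was settled by Bell, Chyzak, Coons and Dumas \cite[Theorem 1]{BCCD}, who obtained the following statement for $K=\mathbb{C}$. Our purpose is to give a simpler proof of it.

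\begin{theorem}\label{main}
Let $F(z)\in K[[z]]$ be $k$-regular. Then there are an integer $\gamma\geqslant 0$ and a polynomial $Q(z)\in K[z]$ such that $Q(0)=1$, the series $1/Q(z)$ is $k$-regular, and $F(z)/(z^\gamma Q(z))$ satisfies an equation \eqref{MFE} with $a_0(z)=1$.
\end{theorem}

Those authors also read off $\gamma$ and $Q(z)$ from the minimal equation of $F(z)$, and we recover this refinement, starting from any equation. Write $\nu_\alpha$ for the order of vanishing at $\alpha$, and $\mathcal{U}_k$ for the set of complex roots of unity whose order is not coprime to $k$. Equivalently, $\mathcal{U}_k$ consists of the roots of unity $\zeta$ with $\zeta^{k^j}\neq\zeta$ for all $j\geqslant 1$. Given a nonzero $a_0\in\mathbb{C}[z]$, let $S$ be the set of its zeros in $\mathcal{U}_k$. For $\zeta\in S$ the sequence $(\zeta^{k^j})_j$ is eventually periodic, so we may pick $N\geqslant 1$ with $\zeta^{k^{2N}}=\zeta^{k^N}$ for all $\zeta\in S$. Put
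\begin{equation}\label{formula}
\gamma=\nu_0(a_0)\quad\mbox{and}\quad
Q(z)=\prod_{\zeta\in S}\prod_{j=0}^{N-1}\bigl(1-z^{k^j}\zeta^{-k^N}\bigr)^{\nu_\zeta(a_0)}.
\end{equation}

\begin{proposition}\label{explicit}
If $F(z)\in\mathbb{C}[[z]]$ is $k$-regular and satisfies \eqref{MFE}, then Theorem~\ref{main} holds with $\gamma$ and $Q(z)$ given by \eqref{formula}.
\end{proposition}

\noindent The case $\gamma=0$, $S=\varnothing$ contains \cite[Corollary 3]{BCCD}. We also reprove the characterisation \cite[Proposition 2]{BCCD}, whose `if' part is due to Dumas \cite[Th\'eor\`eme 30]{D}. Following Bell and Smertnig \cite{BS}, call a nonzero complex polynomial {\em negligible} if all its zeros lie in $\{0\}\cup\mathcal{U}_k$.

\begin{proposition}\label{char}
A series $F(z)\in\mathbb{C}[[z]]$ is $k$-regular if and only if it satisfies an equation \eqref{MFE} in which $a_0(z)$ is negligible.
\end{proposition}

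We know of two earlier proofs of Theorem \ref{main}, both written in characteristic zero. Each works by locating the zeros common to all possible initial coefficients $a_0(z)$. In \cite{BCCD} this takes three separate arguments. Zeros in $\{0\}\cup\mathcal{U}_k$ are divided out using \eqref{formula}. The remaining roots of unity are excluded by passing to a power of $k$ and tracking pole orders in products of companion matrices. All other zeros are excluded using Cartier operators and a lemma of Kisielewski. The second proof, by Adamczewski, Bell and Smertnig \cite{ABS}, locates the zeros as a by-product of their height gap theorem for the coefficients of Mahler functions.

Our proof of Theorem \ref{main} does not look at zeros, and it needs no Cartier operators, minimal equations or heights. It starts from the classical proof that a $k$-regular series satisfies a Mahler equation, which finds a linear dependence among certain polynomial row vectors; see Allouche \cite{A}, Becker \cite{B}, and, for the matrix form we follow, \cite[Section 2]{BCCD}. Cramer's rule expresses such a dependence through minors. The new step is to take the greatest common divisor $P(z)$ of these minors over all stages of the iteration at once. Every coefficient is then divisible by $P(z)$, while the initial coefficients generate the ideal of $P(z^k)$. This is exactly what is needed to take $z^\gamma Q(z)=P(z)$.

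Section \ref{prelims} proves two standard lemmas, and Section \ref{proof} proves Theorem \ref{main}. Propositions \ref{explicit} and \ref{char} are deduced afterwards, in Section \ref{structure}. None of the proofs relies on a result from the works cited.

\section{Preliminaries}\label{prelims}

Let $\sigma$ be the ring endomorphism $G(z)\mapsto G(z^k)$ of $K((z))$, applied to matrices entry by entry. The first lemma is the familiar description of regular series by polynomial systems, which goes back to Becker \cite{B} and Dumas \cite{D}.

\begin{lemma}\label{system}
A series $F\in K[[z]]$ is $k$-regular if and only if there are $r\geqslant 1$, ${\bf u}\in K[z]^{1\times r}$, ${\bf B}\in K[z]^{r\times r}$ and ${\bf v}\in K((z))^{r\times 1}$ such that
\begin{equation}\label{sys}
F={\bf u}\,{\bf v}\quad\mbox{and}\quad{\bf v}={\bf B}\,\sigma({\bf v}).
\end{equation}
\end{lemma}

\begin{proof}
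Given \eqref{rep}, set ${\bf w}(n)=({\boldsymbol\ell}^T{\bf A}_{i_s}\cdots{\bf A}_{i_0})^T$, so that ${\bf w}(kn+i)={\bf A}_i^T{\bf w}(n)$ for $n\geqslant 1$ and $0\leqslant i<k$. Put ${\bf W}=\sum_{n\geqslant 0}{\bf w}(n)z^n$ and ${\bf C}=\sum_{i=0}^{k-1}{\bf A}_i^Tz^i$. Then ${\bf p}={\bf W}-{\bf C}\,\sigma({\bf W})$ has no terms of degree $k$ or more, and \eqref{sys} holds with
$${\bf u}=\begin{bmatrix}{\bf c}^T&0\end{bmatrix},\qquad
{\bf B}=\begin{bmatrix}{\bf C}&{\bf p}\\ {\bf 0}&1\end{bmatrix},\qquad
{\bf v}=\begin{bmatrix}{\bf W}\\ 1\end{bmatrix}.$$

Conversely, assume \eqref{sys}, and let $m\geqslant 0$ bound the degrees of the entries of ${\bf u}$ and ${\bf B}$. For $t\in\mathbb{Z}$, let ${\bf B}[t]$ and ${\bf v}[t]$ denote the coefficients of $z^t$. For $n\geqslant 0$, $0\leqslant i<k$ and $0\leqslant a\leqslant m$ we have
$${\bf v}[kn+i-a]=\sum_{b\in\mathbb{Z}}{\bf B}[kb+i-a]\,{\bf v}[n-b].$$
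A nonzero term needs $0\leqslant kb+i-a\leqslant m$, hence $-k<kb\leqslant 2m$, hence $0\leqslant b\leqslant m$. So the column ${\bf w}(n)$ obtained by stacking ${\bf v}[n],\ldots,{\bf v}[n-m]$ satisfies ${\bf w}(kn+i)={\bf A}_i^T{\bf w}(n)$ for some matrices ${\bf A}_i$ independent of $n$. Also, $F={\bf u}\,{\bf v}$ gives $f(n)={\bf c}^T{\bf w}(n)$, where ${\bf c}$ lists the coefficients of ${\bf u}$. Thus \eqref{rep} holds with ${\boldsymbol\ell}={\bf w}(0)$.
\end{proof}

As in \cite{BCCD}, we attach to $F$ the following ideal of $K[z]$:
$$\mathfrak{I}(F)=\Bigl\{p\in K[z]: pF\in\sum_{j\geqslant 1}K[z]\,\sigma^j(F)\Bigr\}.$$
The second lemma records the effect of dividing $F$ by a polynomial. The same substitution is used in \cite[Section 2]{K} and in \cite[Lemma 11]{BCCD}, where it is traced to Becker \cite{B} and to Adamczewski and Bell \cite{AB}.

\begin{lemma}\label{divide}
Let $F\in K[[z]]$ and $P=z^\gamma Q$, where $\gamma\geqslant 0$, $Q\in K[z]$ and $Q(0)=1$. If $\sigma(P)/P$ is a polynomial belonging to $\mathfrak{I}(F)$, then $1/Q$ is $k$-regular and $F/P$ satisfies an equation \eqref{MFE} with $a_0=1$.
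\end{lemma}

\begin{proof}
Put $h=\sigma(P)/P$. The Laurent polynomial $z^{-(k-1)\gamma}h=\sigma(Q)/Q$ has no pole at $0$, so it is a polynomial. Since $1/Q=(\sigma(Q)/Q)\,\sigma(1/Q)$, Lemma \ref{system} with $r=1$ shows that $1/Q$ is $k$-regular.

Write $hF=\sum_{j=1}^d b_j\,\sigma^j(F)$ with $b_j\in K[z]$. Substituting $F=PG$ and dividing by $\sigma(P)$ gives
$$G=\sum_{j=1}^d b_j\,\frac{\sigma^j(P)}{\sigma(P)}\,\sigma^j(G),$$
and $\sigma^j(P)/\sigma(P)=\prod_{i=1}^{j-1}\sigma^i(h)$ is a polynomial. If $G\neq 0$, discarding zero terms leaves the required equation. If $G=0$, use $G-\sigma(G)=0$.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every nonzero polynomial is a scalar multiple of some $z^\gamma Q$ with $Q(0)=1$. So, by Lemma \ref{divide}, it suffices to find a nonzero $P\in K[z]$ with
\begin{equation}\label{goal}
\sigma(P)/P\in\mathfrak{I}(F).
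\end{equation}
If $F=0$, take $P=1$. Otherwise, take ${\bf u}$, ${\bf B}$ and ${\bf v}$ as in \eqref{sys}, and set ${\bf u}_0={\bf u}$ and ${\bf u}_{n+1}={\bf u}_n\,\sigma^n({\bf B})$, so that $F={\bf u}_n\,\sigma^n({\bf v})$ for all $n\geqslant 0$. Define matrices ${\bf U}_n\in K[z]^{(n+1)\times r}$, with rows numbered from $0$ to $n$, by
$${\bf U}_0={\bf u}_0,\qquad {\bf U}_{n+1}=\begin{bmatrix}{\bf u}_{n+1}\\ \sigma({\bf U}_n)\end{bmatrix}.$$
By induction on $n$,
\begin{equation}\label{column}
{\bf U}_n\,\sigma^n({\bf v})=\bigl[F,\ \sigma(F),\ \ldots,\ \sigma^n(F)\bigr]^T.
\end{equation}
Let $\rho$ be the largest of the ranks of the ${\bf U}_n$ over $K((z))$. Since ${\bf u}\neq{\bf 0}$, we have $1\leqslant\rho\leqslant r$. {\em Let $P$ be a generator of the ideal of $K[z]$ generated by all $\rho\times\rho$ minors of all the matrices ${\bf U}_n$.} By the choice of $\rho$, we have $P\neq 0$.

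Let $\delta$ be any one of these minors, taken from rows $i_1<\cdots<i_\rho$ and a set $J$ of columns of ${\bf U}_n$. By \eqref{column}, the column $[F,\sigma(F),\ldots,\sigma^{n+1}(F)]^T$ is a $K((z))$-linear combination of the columns of ${\bf U}_{n+1}$. Adjoining it to ${\bf U}_{n+1}$ therefore gives a matrix of rank at most $\rho$. In this matrix, consider the minor formed from the $\rho+1$ rows $0,i_1+1,\ldots,i_\rho+1$, the new column, and the columns in $J$. It vanishes, and its expansion along the new column reads
\begin{equation}\label{cramer}
\delta_0F+\sum_{t=1}^{\rho}(-1)^t\,\delta_t\,\sigma^{i_t+1}(F)=0,
\end{equation}
where $\delta_0,\ldots,\delta_\rho$ are $\rho\times\rho$ minors of ${\bf U}_{n+1}$. Each $\delta_t$ is thus a multiple of $P$. Moreover $\delta_0=\sigma(\delta)$, because deleting row $0$ of ${\bf U}_{n+1}$ leaves $\sigma({\bf U}_n)$. Dividing \eqref{cramer} by $P$, we find that $\sigma(\delta)/P$ is a polynomial in $\mathfrak{I}(F)$.

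Finally, write $P$ as a finite sum $\sum_\delta p_\delta\,\delta$ over such minors, with $p_\delta\in K[z]$. Then
$$\frac{\sigma(P)}{P}=\sum_\delta\sigma(p_\delta)\,\frac{\sigma(\delta)}{P}\in\mathfrak{I}(F),$$
which is \eqref{goal}.
\end{proof}

\section{The explicit divisor and the equations of regular series}\label{structure}

From now on $K=\mathbb{C}$. The information about zeros on which the earlier proofs rest follows from \eqref{goal} and the next lemma. Kisielewski \cite[Section 2]{K} makes a similar comparison of multiplicities along orbits of $z\mapsto z^k$.

\begin{lemma}\label{zeros}
If $P\in\mathbb{C}[z]$ is nonzero and $h=\sigma(P)/P$ is a polynomial, then $h$ is negligible.
\end{lemma}

\begin{proof}
For every $\beta\neq 0$ we have $\nu_{\beta^k}(P)=\nu_\beta(\sigma(P))=\nu_\beta(P)+\nu_\beta(h)$. So if $\alpha\neq 0$ is a zero of $h$, then
$$\nu_\alpha(P)<\nu_{\alpha^k}(P)\leqslant\nu_{\alpha^{k^2}}(P)\leqslant\cdots.$$
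Hence the numbers $\alpha^{k^j}$ with $j\geqslant 1$ are zeros of $P$, and none of them equals $\alpha$. As $P$ has finitely many zeros, $\alpha$ is a root of unity, and it lies in $\mathcal{U}_k$.
\end{proof}

In the other direction we have the following computation, taken from the proof of \cite[Lemma 11]{BCCD}.

\begin{lemma}\label{telescope}
Let $a_0\in\mathbb{C}[z]$ be nonzero, and let $R=z^\gamma Q$ with $\gamma$ and $Q$ as in \eqref{formula}. Then $\sigma(R)/R$ is a polynomial, and every negligible divisor of $a_0$ divides it.
\end{lemma}

\begin{proof}
The product over $j$ telescopes, giving
$$\frac{\sigma(R)}{R}=z^{(k-1)\gamma}\prod_{\zeta\in S}\left(\frac{1-z^{k^N}\zeta^{-k^N}}{1-z\,\zeta^{-k^N}}\right)^{\nu_\zeta(a_0)}.$$
The numerator indexed by $\zeta$ vanishes at the two distinct points $\zeta^{k^N}$ and $\zeta$, while the denominator is linear and vanishes at the first. Their quotient is therefore a polynomial vanishing at $\zeta$. So $\sigma(R)/R$ is a polynomial multiple of $z^\gamma\prod_{\zeta\in S}(z-\zeta)^{\nu_\zeta(a_0)}$, and every negligible divisor of $a_0$ divides this product.
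\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
By \eqref{goal} and Lemma \ref{zeros}, the ideal $\mathfrak{I}(F)$ contains a negligible polynomial $h$. It also contains $a_0$, so it contains $\gcd(h,a_0)$, a negligible divisor of $a_0$. Lemma \ref{telescope} now gives $\sigma(R)/R\in\mathfrak{I}(F)$, and Lemma \ref{divide} applies to $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
Both conditions hold for $F=0$, so assume $F\neq 0$. If $F$ is $k$-regular, the negligible polynomial $h\in\mathfrak{I}(F)$ just found is the initial coefficient of a Mahler equation for $F$.

Conversely, let $F$ satisfy \eqref{MFE} with $a_0$ negligible. Then $\sigma(R)/R\in\mathfrak{I}(F)$ by Lemma~\ref{telescope}. By Lemma \ref{divide}, the Laurent series $G=F/R$ satisfies $G=\sum_{j=1}^r b_j\,\sigma^j(G)$ for some $r\geqslant 1$ and $b_j\in\mathbb{C}[z]$. Hence \eqref{sys} holds with ${\bf u}=[R,0,\ldots,0]$, with ${\bf v}=[G,\sigma(G),\ldots,\sigma^{r-1}(G)]^T$, and with ${\bf B}$ the companion matrix having first row $[b_1,\ldots,b_r]$ and ones just below the diagonal. By Lemma \ref{system}, $F$ is $k$-regular.
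\end{proof}

\end{document}
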